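\documentclass{amsart}
\usepackage[margin=95pt]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Norm}{Norm}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[The tau function and the unit equation]{Odd values of the Ramanujan tau function\\ and the unit equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bennett, Gherga, Patel and Siksek that the largest prime factor of an odd value $\tau(n)$ of the Ramanujan function, with $n\ge 25$, exceeds
\[
\kappa\cdot\frac{\log\log\log n}{\log\log\log\log n},
\]
unless $\tau$ vanishes at a prime divisor of $n$. Here $\kappa>0$ is effectively computable. Their bounds for powerful numbers and for prime powers follow as well. A single $S$-unit equation controls both the prime $p$ and the exponent $m$ in $\tau(p^m)$, for every $m\ge 2$. The proof does not use the Primitive Divisor Theorem, bounds for Thue--Mahler equations, Bugeaud's theorem on $ax^u+by^v$, or Deligne's bound.
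\end{abstract}
\maketitle

\section{Introduction}

Ramanujan's function $\tau(n)$ is the coefficient of $q^n$ in the product
\[
q\prod_{i=1}^\infty(1-q^i)^{24}=q-24q^2+252q^3-\cdots .
\]
Mordell \cite{Mor} showed that $\tau$ is multiplicative and that
\begin{equation}\label{eqn:recursion}
\tau(p^{m})=\tau(p)\tau(p^{m-1})-p^{11}\tau(p^{m-2})
\end{equation}
for $p$ prime and $m\ge2$. It is also classical that $\tau(n)$ is odd if and only if $n$ is an odd square. We need no other properties of $\tau$. In particular, we do not assume Lehmer's conjecture \cite{Leh} that $\tau(n)\ne0$.

Using linear forms in logarithms, Murty, Murty and Shorey \cite{MMS} proved that the odd values of $\tau$ satisfy $|\tau(n)|>(\log n)^c$ for an effective constant $c>0$. Bennett, Gherga, Patel and Siksek \cite[Theorems 1--4]{BGPS} obtained lower bounds for the largest prime factor of these values, and our purpose is to give a simpler proof of their bounds. For a non-zero integer $a$, let $P(a)$ be the largest prime dividing $a$, with $P(\pm1)=1$. Their main theorem is as follows.

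\begin{thm}\label{thm:odd}
Let $n\ge25$. Suppose that $\tau(n)$ is odd and that $\tau(p)\ne0$ for all primes $p\mid n$. Then
\begin{equation}\label{eqn:main}
P(\tau(n))\;>\;\kappa\cdot\frac{\log\log\log n}{\log\log\log\log n},
\end{equation}
where $\kappa$ is an effectively computable positive absolute constant.
\end{thm}

An integer is \emph{powerful} if each of its prime factors occurs with exponent at least $2$. Squares are powerful, so Theorem~\ref{thm:odd} is a special case of the next result.

\begin{thm}\label{thm:powerful}
Inequality \eqref{eqn:main} holds for every powerful $n\ge25$ such that $\tau(p)\neq0$ for all primes $p\mid n$.
\end{thm}

For prime powers the bounds of \cite{BGPS} are stronger.

\begin{thm}\label{thm:primepower}
Let $p$ be a prime with $\tau(p)\ne0$, and let $m\ge2$. Then
\[
P(\tau(p^m))\;>\;\eta\cdot\frac{\log\log(p^m)}{\log\log\log(p^m)}
\qquad\text{and}\qquad
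P(\tau(p^m))\;>\;\delta(m)\cdot\log\log p,
\]
where $\eta$ and $\delta(m)$ are positive and effectively computable, $\eta$ is absolute, and $\delta(m)$ depends only on $m$.
\end{thm}

We deduce all three theorems from one inequality. Note that if $m\ge 2$, then $m+1$ is divisible by $4$ or by an odd prime.

\begin{thm}\label{thm:key}
Let $p$ be a prime with $\tau(p)\ne0$, let $m\ge2$, and let $k$ be a divisor of $m+1$ which is either $4$ or an odd prime. Then $\tau(p^m)\ne0$ and, writing $P=P(\tau(p^m))$,
\[
\log\log(p^m)\;\le\; C\cdot P\cdot\min\{\log 2P,\;k\},
\]
where $C$ is an effectively computable absolute constant.
\end{thm}

The proof in \cite{BGPS} has three parts. Small exponents $m$ are handled by Bugeaud's theorem \cite{Bug} on the prime factors of $ax^u+by^v$. For the other exponents, the authors construct a family of binary forms, study their coefficients and prime divisors, and apply the bounds of Bugeaud and Gy\H{o}ry \cite{BuGy} for Thue--Mahler equations. The size of $m$ is controlled by the Primitive Divisor Theorem of Bilu, Hanrot and Voutier \cite{BHV}, applied to a Lucas sequence normalized by means of Deligne's bound. Bilu, Gun and Naik \cite{BGN} later extended the bound for fixed $m$ to other eigenforms, with a constant depending on $m$ only through the least divisor $k\ge3$ of $m+1$. Their paper also draws on Bugeaud's theorem.

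Our proof treats all exponents alike. Writing $m+1=jk$, we find a divisor of $\tau(p^m)$ of the shape $y^2-\lambda x^{11}$ in the $k$-th cyclotomic field, with $x=p^j$. The eleventh power leads to a unit equation in an extension of bounded relative degree. The resulting height bound controls $j\log p$, so it bounds the prime and the cofactor $j$ together. For $k$ itself, a linear form in two logarithms suffices. Thus the only deep inputs are two basic consequences of Baker's theory, Theorems~\ref{thm:twologs} and~\ref{thm:GY} below.

The individual devices are not new. From \cite{BGPS} we take the use of factors of the form $y^2-\lambda x^{11}$, the passage from prime powers to powerful numbers, and the important observation that the congruence $\ell\equiv\pm1\pmod k$ on prime divisors compensates for the degree of the cyclotomic field. The reduction of a superelliptic equation to a unit equation is Siegel's method \cite{Sie}, made effective by Baker \cite{Bak}; see \cite{BEG} for a modern account. Lemma~\ref{lem:congruence} is the classical law of apparition \cite{Car}, and Lemma~\ref{lem:k} is the easiest case of the argument of Schinzel \cite{Sch} and Stewart \cite{Ste} on primitive divisors. What we contribute is the uniform argument assembled from them. We do not revisit the explicit equations solved in the second half of \cite{BGPS}.

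Section~\ref{sec:units} states the results we quote and puts the bound for unit equations into a convenient form. In Section~\ref{sec:super} we apply it to $y^2-\lambda x^{11}=c$. Section~\ref{sec:lucas} contains three lemmas on the sequence $\tau(p^m)$. Theorem~\ref{thm:key} is proved in Section~\ref{sec:key}, and the other theorems in Section~\ref{sec:deduce}.

\section{Heights and unit equations}\label{sec:units}

All constants implied by $O$, $\ll$ and $\gg$ are absolute and effectively computable. We write $\log^*a=\max\{1,\log a\}$, and $h$ for the absolute logarithmic height. We use its standard properties \cite{BG}, including
\begin{equation}\label{eqn:height}
h(z+2+z^{-1})=2h(z)+O(1),
\end{equation}
and the fact that a fixed M\"obius transformation changes heights by $O(1)$. If $\theta\ne0$ has degree at most $2$ and is not a root of unity, then $h(\theta)\gg1$, by the theorems of Kronecker and Northcott.

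The first result we quote is the bound of \cite{BW} for a linear form in $\log\theta$ and $\log(-1)$. It is also a special case of \cite[Proposition 3.10]{BEG}.

\begin{thm}[Baker and W\"ustholz]\label{thm:twologs}
Let $\theta\in\mathbb{C}^*$ be algebraic of degree at most $2$ and not a root of unity. Then, for every integer $k\ge3$,
\[
-\log|\theta^k-1|\;\le\; C_1\, h(\theta)\log k,
\]
where $C_1$ is an effectively computable absolute constant.
\end{thm}

The second is \cite[Theorem 1]{GY}, with the constant as given in \cite[Theorem A]{Gy}. Let $L$ be a number field of degree $d$ and discriminant $D_L$. Let $S$ be a set of $s$ places of $L$, consisting of all the infinite places and at least one prime ideal. Write $N$ for the largest norm of a prime ideal in $S$, and $R_S$ for the $S$-regulator.

\begin{thm}[Gy\H{o}ry and Yu]\label{thm:GY}
If $\xi$ and $1-\xi$ are $S$-units of $L$, then
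\[
h(\xi)\;<\;(16ds)^{2(s+3)}\cdot N\cdot R_S\cdot\left(1+\frac{\log^*R_S}{\log^*N}\right).
\]
\end{thm}

We also recall the standard estimates
\begin{equation}\label{eqn:standard}
\ord_\ell(D_L)\le d\left(1+\frac{\log d}{\log\ell}\right),
\qquad
R_S\le|D_L|^{1/2}(\log^*|D_L|)^{d-1}\prod_{\fp\in S}\log\Norm(\fp),
\end{equation}
where $\ell$ is any prime and the product is over the prime ideals in $S$; see \cite[Lemma 3.2 and \S3.3]{BEG}.

Given a finite set $T$ of rational primes, we call an algebraic number a \textbf{$T$-unit} if it is a unit at every prime ideal not lying above $T$.

\begin{lem}\label{lem:unit}
Let $T$ be a set of $t\ge1$ primes, let $L$ be a number field of degree $d$ unramified at all primes outside $T$, and let $M\ge\max\{d,\max T\}$. If $\xi$ and $1-\xi$ are $T$-units of $L$, then $h(\xi)\le M^{O(dt)}$.
\end{lem}
\begin{proof}
Let $S$ consist of the infinite places and the prime ideals above $T$. Since $t\le M$, we have
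\[
s\le 2dt\le 2M^2,\qquad N\le\prod_{\fp\in S}\Norm(\fp)\le M^{dt}.
\]
By \eqref{eqn:standard}, $|D_L|\le\prod_{\ell\in T}(\ell d)^d\le M^{2dt}$. Hence $\log^*|D_L|\le2M^3$ and $R_S\le M^{O(dt)}$. Each factor in Theorem~\ref{thm:GY} is therefore at most $M^{O(dt)}$.
\end{proof}

\section{The equation $y^2-\lambda x^{11}=c$}\label{sec:super}

\begin{prop}\label{prop:super}
Let $T$ be a set of $t$ primes containing $2$ and $11$, let $K$ be a number field of degree $d$ unramified at all primes outside $T$, and let $M\ge\max\{d,\max T\}$. Suppose that $x,y,\lambda,c\in\OO_K$ satisfy
\[
y^2-\lambda x^{11}=c,
\]
that $x\ne0$, and that $\lambda$ and $c$ are $T$-units. Then $h\bigl(y^2/(\lambda x^{11})\bigr)\le M^{O(dt)}$.
\end{prop}
\begin{proof}
Let $\omega$ be a primitive eleventh root of unity, and choose algebraic integers $a$, $b$ with
\[
a^{11}=y+\sqrt c,\qquad b^{11}=y-\sqrt c.
\]
The field $K'=K(\omega,\sqrt c)$ is unramified outside $T$. The numbers $y\pm\sqrt c$ have product $\lambda x^{11}$, and their difference is a $T$-unit. So a prime ideal of $K'$ not above $T$ divides at most one of them, and does so to a power divisible by $11$. By Kummer theory \cite[Lemma 3.4]{BEG}, the field $L=K'(a,b)$ is also unramified outside $T$. Its degree is at most $10\cdot2\cdot11^2\cdot d\le M^5$.

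The algebraic integers $a-\omega^ib$, for $0\le i\le10$, have product $2\sqrt c$, so each of them is a $T$-unit. As $1+\omega$ is a unit, both
\[
\xi=\frac{\omega(a-b)}{(1+\omega)(a-\omega b)}
\qquad\text{and}\qquad
1-\xi=\frac{a-\omega^2b}{(1+\omega)(a-\omega b)}
\]
are $T$-units of $L$. Lemma~\ref{lem:unit}, with $M^5$ in place of $M$, gives $h(\xi)\le M^{O(dt)}$. Now $\xi$ is the image of $z=a/b$ under a fixed M\"obius transformation, and
\[
z^{11}+2+z^{-11}=\frac{(a^{11}+b^{11})^2}{(ab)^{11}}=\frac{4y^2}{\lambda x^{11}}.
\]
By \eqref{eqn:height}, the height of $y^2/(\lambda x^{11})$ is $22h(\xi)+O(1)$.
\end{proof}

\section{Lucas sequences}\label{sec:lucas}

In this section and the next, $p$, $m$ and $k$ are as in Theorem~\ref{thm:key}, and $m+1=jk$. Let $\alpha$, $\beta$ be the roots of $X^2-\tau(p)X+p^{11}$, and put $\gamma=\alpha/\beta$. The first lemma is well known.

\begin{lem}\label{lem:gamma}
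The number $\gamma$ is not a root of unity, and $h(\gamma)\gg\log p$.
\end{lem}
\begin{proof}
The non-zero rational number
\[
\gamma+2+\gamma^{-1}=\tau(p)^2/p^{11}
\]
has odd $p$-adic valuation, so its height is at least $\log p$. If $\gamma$ were a root of unity, this number would be an integer between $1$ and $4$. It would then equal $p$, with $p\in\{2,3\}$ and $\tau(p)=\pm p^6$. This is impossible, as $\tau(2)=-24$ and $\tau(3)=252$. Hence $h(\gamma)\gg1$, and \eqref{eqn:height} gives $\log p\le2h(\gamma)+O(1)\ll h(\gamma)$.
\end{proof}

By \eqref{eqn:recursion} and the lemma, $\tau(p^{i-1})=(\alpha^i-\beta^i)/(\alpha-\beta)\ne0$ for all $i\ge1$. We may therefore define
\begin{equation}\label{eqn:U}
U=\frac{\tau(p^m)}{\tau(p^{j-1})}=\frac{\alpha^{jk}-\beta^{jk}}{\alpha^j-\beta^j}=\prod_{\zeta^k=1,\ \zeta\ne1}(\alpha^j-\zeta\beta^j).
\end{equation}
This is rational and integral, so it is a non-zero integer dividing $\tau(p^m)$. Its prime factors are thus at most $P=P(\tau(p^m))$. We also put
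\[
\theta=\gamma^j,\qquad w=\frac{U}{\beta^{j(k-1)}}=\frac{\theta^k-1}{\theta-1}=1+\theta+\cdots+\theta^{k-1}.
\]
Both numbers lie in $\Q(\alpha)$, a field of degree at most $2$.

\begin{lem}\label{lem:congruence}
Let $\fl$ be a prime ideal of $\Q(\alpha)$ above the prime $\ell$, and suppose that $\ord_\fl(w)>0$. Then $\ell\mid U$, and either $\ell\mid k$ or $\ell\equiv\pm1\pmod k$.
\end{lem}
\begin{proof}
The first claim holds because $\beta$ is integral. The second is trivial for $k=4$, so let $k$ be prime. If $\ord_\fl(\theta)\ne0$, then $\ord_\fl(1+\theta+\cdots+\theta^{k-1})\le0$. Hence $\theta$ is a unit at $\fl$, and $\theta^k\equiv1\pmod\fl$. If $\theta\equiv1\pmod\fl$, then $k\equiv w\equiv0\pmod{\fl}$. Otherwise $\theta$ has order $k$ in a field with $\ell$ or $\ell^2$ elements, and so $k\mid(\ell-1)(\ell+1)$.
\end{proof}

\begin{lem}\label{lem:k}
We have $k\ll P$.
\end{lem}
\begin{proof}
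We may suppose that $k$ is prime. If $\ord_\fl(w)>0$ for some $\fl$, then Lemma~\ref{lem:congruence} gives $P\ge\ell\ge k-1$. Otherwise $1/w$ is an algebraic integer. Its conjugates are the numbers $(\theta'-1)/(\theta'^k-1)$, where $\theta'$ is a conjugate of $\theta$. Since $|\theta'-1|\le2e^{2h(\theta)}$ and $h(\theta)\gg1$, Theorem~\ref{thm:twologs} shows that
\[
h(w)=h(1/w)\ll h(\theta)\log k.
\]
On the other hand,
\[
h(w)\ge h(\theta^k-1)-h(\theta-1)\ge(k-1)h(\theta)-\log4.
\]
Dividing by $h(\theta)$ gives $k\ll\log k$, so that $k\ll1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:key}}\label{sec:key}

Let $T$ be the set of primes dividing $22kU$, let $t=\#T$, and let $M=\max\{11,k,P\}$. Every element of $T$ is at most $M$, and $\log M\ll\log2P$ by Lemma~\ref{lem:k}.

We first estimate $t$. If a prime $\ell\ne p$ divides $U$, then $\ord_\fl(w)>0$ for every $\fl$ above $\ell$, because $\beta$ divides $p^{11}$. By Lemma~\ref{lem:congruence}, each element of $T$ other than $2$, $11$, $p$ and the prime dividing $k$ is congruent to $\pm1$ modulo $k$ and is at most $P$. Thus $t\le4+2P/k$, and Lemma~\ref{lem:k} gives $kt\ll P$. Also $t\le3+\pi(P)\ll P/\log2P$, by Chebyshev's bound. Together these yield
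\begin{equation}\label{eqn:count}
kt\log M\;\ll\;P\cdot\min\{\log2P,\;k\}.
\end{equation}

Now let $\zeta$ be a primitive $k$-th root of unity. The field $K=\Q(\zeta)$ has degree less than $k$ and is unramified outside $T$. Put
\[
x=p^j,\qquad y=\alpha^j+\beta^j,\qquad\lambda=(1+\zeta)(1+\zeta^{-1}),\qquad c=(\alpha^j-\zeta\beta^j)(\alpha^j-\zeta^{-1}\beta^j).
\]
Then $x,y\in\Z$ and $y^2-\lambda x^{11}=c$. As $k\ge3$, the roots $\zeta$ and $\zeta^{-1}$ are distinct, so $c$ divides $U$ by \eqref{eqn:U}. Moreover $1+\zeta^{\pm1}$ divides $1-\zeta^{\pm2}$, which divides $k$. Hence $c$ and $\lambda$ are $T$-units, and Proposition~\ref{prop:super} applies. Since $h(\lambda)\le\log4$ and $y^2/x^{11}=\theta+2+\theta^{-1}$, it gives $h(\theta)\le M^{O(kt)}$. By Lemma~\ref{lem:gamma},
\[
\log(p^m)\;<\;kj\log p\;\ll\;kj\,h(\gamma)\;=\;k\,h(\theta)\;\le\;M^{O(kt)}.
\]
Taking logarithms and using \eqref{eqn:count} proves the theorem. \qed

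\section{Proofs of Theorems~\ref{thm:odd}, \ref{thm:powerful} and~\ref{thm:primepower}}\label{sec:deduce}

Let $X=\log\log n$ with $n\ge4$ an integer, or $X=\log\log\log n$ with $n\ge25$ an integer. For $P\ge1$ we have the elementary implication
\begin{equation}\label{eqn:invert}
X\ll P\log2P\quad\Longrightarrow\quad P>\kappa_0\cdot\frac{X}{\log X},
\end{equation}
with an effective absolute constant $\kappa_0>0$. Indeed, $X>0$, and if $X<1$ then $X/\log X$ is negative. Otherwise $\log X\gg1$, because $e^e$ and $e^{e^e}$ are not integers. In that case either $P\ge X\gg X/\log X$, or else $\log2P\le\log2X\ll\log X$.

\begin{proof}[Proof of Theorem~\ref{thm:primepower}]
The first inequality follows from Theorem~\ref{thm:key} and \eqref{eqn:invert}, with $X=\log\log(p^m)$. For the second, Theorem~\ref{thm:key} gives $\log\log p<\log\log(p^m)\le C(m+1)\,P(\tau(p^m))$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:odd} and~\ref{thm:powerful}]
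In either theorem, $n$ is a product of pairwise coprime prime powers $p^m$ with $m\ge2$ and $\tau(p)\ne0$. By multiplicativity, $\tau(n)$ is the product of the non-zero integers $\tau(p^m)$. Put $P=P(\tau(n))$. Theorem~\ref{thm:key} shows that each $p^m$ is at most
\[
Z=\exp\exp(CP\log2P).
\]
There are at most $Z$ such prime powers, so $\log n\le Z\log Z\le Z^2$. Thus $\log\log\log n\ll P\log2P$, and \eqref{eqn:main} follows from \eqref{eqn:invert}.
\end{proof}

\section{Concluding remarks}

A unit equation arises from three non-proportional linear forms in two variables. In the Thue--Mahler approach these are factors of a binary form of degree $\phi(m+1)/2$, and for small $m$ there are too few of them. This is why \cite{BGPS} needs a separate argument for small exponents. Here the three forms are $a-b$, $a-\omega b$ and $a-\omega^2b$. They come from the exponent $11$, and so they are available for every $m\ge2$. The method gives nothing for $m=1$, where we would have $\zeta=-1$ and $\lambda=0$.

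\begin{thebibliography}{99}

\bibitem{Bak}
A. Baker,
Bounds for the solutions of the hyperelliptic equation,
\emph{Proc. Cambridge Philos. Soc.} 65 (1969), 439--444.

\bibitem{BW}
A. Baker and G. W\"ustholz,
Logarithmic forms and group varieties,
\emph{J. Reine Angew. Math.} 442 (1993), 19--62.

\bibitem{BGPS}
M. A. Bennett, A. Gherga, V. Patel and S. Siksek,
Odd values of the Ramanujan tau function,
\emph{Math. Ann.} 382 (2022), 203--238. Numbering as in arXiv:2101.02933.

\bibitem{BEG}
A. B\'erczes, J.-H. Evertse and K. Gy\H{o}ry,
Effective results for hyper- and superelliptic equations over number fields,
\emph{Publ. Math. Debrecen} 82 (2013), 727--756. Numbering as in arXiv:1301.7168.

\bibitem{BGN}
Y. Bilu, S. Gun and S. Naik,
On a non-Archimedean analogue of a question of Atkin and Serre,
arXiv:2402.07943.

\bibitem{BHV}
Y. Bilu, G. Hanrot and P. Voutier,
Existence of primitive divisors of Lucas and Lehmer numbers,
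\emph{J. Reine Angew. Math.} 539 (2001), 75--122.

\bibitem{BG}
E. Bombieri and W. Gubler,
\emph{Heights in Diophantine Geometry},
Cambridge University Press, 2006.

\bibitem{Bug}
Y. Bugeaud,
On the greatest prime factor of $ax^m+by^n$, II,
\emph{Bull. London Math. Soc.} 32 (2000), 673--678.

\bibitem{BuGy}
Y. Bugeaud and K. Gy\H{o}ry,
Bounds for the solutions of Thue--Mahler equations and norm form equations,
\emph{Acta Arith.} 74 (1996), 273--292.

\bibitem{Car}
R. D. Carmichael,
On the numerical factors of the arithmetic forms $\alpha^n\pm\beta^n$,
\emph{Ann. of Math.} 15 (1913), 30--70.

\bibitem{Gy}
K. Gy\H{o}ry,
Bounds for the solutions of $S$-unit equations and decomposable form equations II,
\emph{Publ. Math. Debrecen} 94 (2019), 507--526; arXiv:1901.11289.

\bibitem{GY}
K. Gy\H{o}ry and K. Yu,
Bounds for the solutions of $S$-unit equations and decomposable form equations,
\emph{Acta Arith.} 123 (2006), 9--41.

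\bibitem{Leh}
D. H. Lehmer,
The vanishing of Ramanujan's function $\tau(n)$,
\emph{Duke Math. J.} 14 (1947), 429--433.

\bibitem{Mor}
L. J. Mordell,
On Mr. Ramanujan's empirical expansions of modular functions,
\emph{Proc. Cambridge Philos. Soc.} 19 (1917), 117--124.

\bibitem{MMS}
M. R. Murty, V. K. Murty and T. N. Shorey,
Odd values of the Ramanujan $\tau$-function,
\emph{Bull. Soc. Math. France} 115 (1987), 391--395.

\bibitem{Sch}
A. Schinzel,
Primitive divisors of the expression $A^n-B^n$ in algebraic number fields,
\emph{J. Reine Angew. Math.} 268/269 (1974), 27--33.

\bibitem{Sie}
C. L. Siegel,
\"Uber einige Anwendungen diophantischer Approximationen,
\emph{Abh. Preuss. Akad. Wiss., Phys.-Math. Kl.} (1929), no.~1.

\bibitem{Ste}
C. L. Stewart,
Primitive divisors of Lucas and Lehmer numbers,
in \emph{Transcendence Theory: Advances and Applications}, Academic Press, 1977, 79--92.

\end{thebibliography}
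\end{document}
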